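\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv*}{Convention}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\begin{document}
\title{Fixed Rings and the Degrees of Polynomial Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the order of magnitude of the degree in Kharchenko's theorem on fixed rings. In characteristic zero, if a group of order $n$ acts on an algebra and the fixed ring satisfies an identity of degree $d$, then the algebra satisfies one of degree at most $4n^2d^2$. Apart from the constant this is best possible. The bound also holds for gradings and for groups containing anti-automorphisms, and we obtain a quadratic bound in Amitsur's theorem on rings with involution.
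\end{abstract}
\keywords{Polynomial identities, fixed rings, graded algebras, involutions, codimensions, trace identities}

\section{Introduction}
\subsection{Actions, Gradings and Involutions}
Algebras in this paper are associative algebras over a field $F$, with or without unit. Identities are nonzero polynomials with no constant term. We allow identities of a subspace of an algebra, meaning polynomials which vanish on all substitutions from the subspace. An identity of degree $d$ yields a multilinear identity of each degree $\ge d$.

Let $G$ be a group of finite order $n$. We say that $G$ acts on $A$ by automorphisms and anti-automorphisms if it acts $F$-linearly, a subgroup $G_0$ of index at most two acts by automorphisms, and the other elements act by anti-automorphisms. The set of fixed elements is denoted $A^G$. If $G=G_0$ it is a subalgebra, the fixed ring. If $n=2$ and $G_0$ is trivial it is the space of symmetric elements of an involution. For a graded algebra $A=\bigoplus_{g\in G}A_g$, the part of the fixed ring is played by the identity component $A_1$.

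Our examples will come from the infinite dimensional unital Grassmann algebra $E=E_0\oplus E_1$. The algebra $M_{a,b}$ consists of the block matrices of size $a+b$ whose two diagonal blocks, of sizes $a$ and $b$, have entries in $E_0$ and whose other two blocks have entries in $E_1$. It carries an $E_0$-valued trace, the difference of the traces of the two diagonal blocks.

\subsection{Codimensions}
Each monomial $x_{\sg(1)}\cdots x_{\sg(N)}$ with $\sg\in S_N$ defines a multilinear map $A^N\to A$. The dimension of the span of these maps is the codimension $c_N(A)$, and we put $c_0(A)=1$. Thus $A$ satisfies an identity of degree $N$ exactly when $c_N(A)<N!$. Producing identities by estimating codimensions is Regev's method, see \cite{Re} and \cite{GZ}. We will also use Razmyslov's complexity function \cite{Ra94},
$$\Phi(A,t)=\sum_{m\ge0}\frac{c_m(A)}{m!}\,t^m .$$

\subsection{Identities of $A$ and of $A^G$}
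There are three classical theorems which pass from an identity of a fixed subspace to an identity of the whole algebra. Amitsur \cite{Am68,Am69} proved this for the symmetric elements of an involution. Kharchenko \cite{K} proved it for fixed rings when there is no $n$-torsion, see also \cite{M}. Bergen and Cohen \cite{BC} proved it for gradings. In each case there is the problem of the degree: if the given identity has degree $d$, how large can the least degree of an identity of $A$ be?

For gradings, Bahturin, Giambruno and Riley \cite{BGR} obtained the bound $\lceil e\,n(nd-1)^2\rceil$, which is cubic in $n$. The question of the least degree is recorded in \cite{dF}, where the case $d=2$ is studied. For involutions, Bahturin, Giambruno and Zaicev \cite{BGZ} gave an explicit but very rapidly growing bound. For actions, Bahturin and Linchenko \cite{BL} derive a bound from the nilpotence theorem of Bergman and Isaacs \cite{BI}, whose estimate for a general group grows at least exponentially with $n$. We know of no published bound for actions of arbitrary groups which is polynomial in $n$ and $d$. A related theorem of Aljadeff \cite{Al} says that the exponential rate of growth of the codimensions of a graded algebra in characteristic zero is at most $n^2$ times that of $A_1$. It concerns the limit $N\to\infty$ and does not bound the degree.

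In characteristic zero, let $D(n,d)$ be the least $N$ with the following property: whenever a group of order $n$ acts on $A$ by automorphisms and anti-automorphisms and $A^G$ satisfies an identity of degree $d$, the algebra $A$ satisfies an identity of degree $N$. Our main result is that for all $n,d\ge2$
$$\tfrac1{41}\,n^2d^2\le D(n,d)\le 4\,n^2d^2 .$$
For gradings the worst degree lies between the same bounds, for each group of order $n$ separately. We do not find the best constant. Nor do we treat general actions in positive characteristic, although the upper bounds for gradings and for involutions hold over every field.

The starting point is Latyshev's lexicographic reduction of monomials \cite{L}. In the graded case one colors each position in a monomial by the degree of the part to its left, as in \cite{BGR}. There are at most $n$ colors, and the segments between positions of one color lie in $A_1$ and can be rearranged. A non-abelian group of automorphisms gives no such coloring. In section~2 we replace the color classes by a family of projections, which do not commute but still satisfy the two relations that matter. In section~3 we count reduced monomials using only these relations. The count iterates the Golden--Thompson inequality, in the manner of Ahlswede and Winter \cite{AW}.

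\subsection{Trace Identities and the Lower Bound}
In this subsection $F$ has characteristic zero. Multilinear pure trace polynomials of degree $m$ are identified with the elements of $FS_m$, each cycle of a permutation giving one trace factor. Write $FS_m=\bigoplus I_\lambda$ as the sum of its minimal two-sided ideals. The following is proved in \cite{Ra85} and \cite{B88}.

\begin{thm*}[Razmyslov, Berele]
The multilinear pure trace identities of $M_{a,b}$ of degree $m$ form the sum of those $I_\lambda$ for which the diagram of $\lambda$ contains the $(a+1)\times(b+1)$ rectangle.
\end{thm*}

If $f(x_1,\ldots,x_m)$ is a multilinear identity of $M_{a,b}$, then $\tr(fx_{m+1})$ is a trace identity and is nonzero in $FS_{m+1}$. Hence $M_{a,b}$ has no identity of degree less than $ab+a+b$.

\begin{thm}\label{thm:lower}
Let $G$ have order $n\ge2$, let $d\ge2$, and put $k=\lfloor d/2\rfloor$.
\begin{enumerate}
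\item There is a $G$-graded algebra with no identity of degree $\le\lfloor n^2/4\rfloor k^2$ whose identity component satisfies an identity of degree $d$.
\item Divide the absolutely irreducible characters of $G$ into two nonempty sets, and let $s_0$ and $s_1$ be the sums of the degrees in the two sets. Then $G$ acts by automorphisms on an algebra with no identity of degree $\le s_0s_1k^2$ whose fixed ring satisfies an identity of degree $d$. If $G$ is abelian we may take $s_0s_1=\lfloor n^2/4\rfloor$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part let $a=k\lceil n/2\rceil$ and $b=k\lfloor n/2\rfloor$. Divide the matrices in $M_{a,b}$ into $k\times k$ blocks, with block rows and columns indexed by the elements of $G$, and give the $(g,h)$ block the degree $g^{-1}h$. The identity component is a direct sum of copies of $M_k(E_0)$. Since $E_0$ is commutative, it satisfies the Amitsur--Levitzki identity of degree $2k\le d$.

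For the second part we may work over the algebraic closure of $F$, because a multilinear identity over $F$ remains one over the larger field. For $i=0,1$ let $W_i$ be the sum of $k$ copies of each irreducible representation in the $i$th set. Put $a=ks_0$ and $b=ks_1$, and let $G$ act on $M_{a,b}$ by conjugation through $W_0\oplus W_1$. Since $W_0$ and $W_1$ have no common constituent, Schur's lemma shows that the fixed ring is again a direct sum of copies of $M_k(E_0)$. In both parts $A=M_{a,b}$ has no identity of degree $\le ab$.
\end{proof}

\section{Properties of Multilinear $G$-Polynomials}
\begin{conv*}
In the next two subsections $F$ has characteristic zero, $G$ acts on $A$ by automorphisms, and $B=A^G$. We fix $N\ge1$ and write $[N]=\{1,\ldots,N\}$.
\end{conv*}

\subsection{Averaging Operators}
Let $V=FG$ and $T=V^{\otimes N}$. For $1\le i\le j\le N$ and $g\in G$, let $U_{ij}(g)$ be the operator on $T$ which multiplies each of the factors $i,\ldots,j-1$ on the left by $g$. Define
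$$\Pi_{ij}=\Pi_{ji}=\frac1n\sum_{g\in G}U_{ij}(g).$$
These operators are idempotent, and $\Pi_{jj}=1$. One should think of $\Pi_{ij}$ as the assertion that the positions $i$ and $j$ have the same color. The operators of two overlapping intervals need not commute, but there is a form of transitivity.

\begin{lem}\label{lem:trans}
For all $i,j,k\in[N]$ we have $\Pi_{ij}\Pi_{jk}=\Pi_{jk}\Pi_{ij}=\Pi_{ik}\Pi_{jk}$.
\end{lem}
\begin{proof}
It suffices to show, for $i\le j\le k$, that all products of two of $\Pi_{ij}$, $\Pi_{jk}$, $\Pi_{ik}$, in either order, are equal. The group $G\times G$ acts on $T$ by $U_{ij}(g)U_{jk}(h)$. The three operators are the averages over $G\times1$, over $1\times G$ and over the diagonal. The product of any two of these subgroups is $G\times G$, with each element occurring once. So each product of two of the operators is the average over $G\times G$.
\end{proof}

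\begin{defn}
For a nonempty $C\subseteq[N]$, choose $j\in C$ and put
$$P_C=\prod_{i\in C}\Pi_{ij}\prod_{i\notin C}(1-\Pi_{ij}).$$
The factors commute by Lemma~\ref{lem:trans}.
\end{defn}

\begin{lem}\label{lem:part}
The operator $P_C$ does not depend on the choice of $j\in C$. For each $j$, the $P_C$ with $j\in C$ are pairwise orthogonal idempotents, and
\begin{equation}\label{eq:part}
\sum_{C\ni j}P_C=1 .
\end{equation}
\end{lem}
\begin{proof}
Let $j,k\in C$. The products formed from $j$ and from $k$ both contain the idempotent $\Pi_{jk}$, and it commutes with all of their factors. So we may multiply every factor by $\Pi_{jk}$. Since $\Pi_{ij}\Pi_{jk}=\Pi_{ik}\Pi_{jk}$, the two products then agree factor by factor. The other statements follow on expanding $\prod_{i\ne j}(\Pi_{ij}+(1-\Pi_{ij}))$.
\end{proof}

The matrices of all these operators in the basis $g_1\ootimes g_N$ are rational, so we may also regard them as complex matrices. Declare this basis orthonormal. Then the $U_{ij}(g)$ are unitary and the $\Pi_{ij}$ and $P_C$ are orthogonal projections. The next lemma takes the place of the fact that there are at most $n$ colors.

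\begin{lem}\label{lem:colors}
As Hermitian operators, $\sum_CP_C\le n$.
\end{lem}
\begin{proof}
List the elements of $G$ as $h_1=1,h_2,\ldots,h_n$. For $i\le j$ we have
\begin{equation}\label{eq:gram}
\frac1n\sum_{r=1}^nU_{1i}(h_r)^*\,U_{1j}(h_r)=\Pi_{ij}.
\end{equation}
Let $Q_j=\prod_{i<j}(1-\Pi_{ij})$. This orthogonal projection is the sum of the $P_C$ with $\min C=j$, so $\sum_CP_C=\sum_jQ_j$. Take a unit vector $v$ and put
$$s=\sum_j\langle Q_jv,v\rangle=\sum_j\|Q_jv\|^2 .$$
Since $\Pi_{ij}Q_j=0$ for $i<j$, equation \eqref{eq:gram} shows that the cross terms cancel in the following sum:
$$\sum_{r=1}^n\Big\|\sum_jU_{1j}(h_r)Q_jv\Big\|^2=n\sum_j\|Q_jv\|^2=ns .$$
The term $r=1$ alone is $\|\sum_jQ_jv\|^2$, which is at least $s^2$ by the Cauchy--Schwarz inequality. Hence $s\le n$.
\end{proof}

\subsection{Reduced Monomials}
Order permutations lexicographically by their sequences of values. Call $\tau\in S_m$ \emph{reduced} if, modulo the identities of $B$, the monomial $z_{\tau(1)}\cdots z_{\tau(m)}$ is not in the span of the monomials of smaller permutations. There are exactly $c_m(B)$ reduced permutations in $S_m$. A sequence of distinct real numbers is called reduced if it is in the same relative order as a reduced permutation. The empty sequence counts as reduced.

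\begin{defn}
Let $y=(y_1,\ldots,y_N)$ be a sequence of distinct real numbers. A set $C=\{i_1<\cdots<i_{m+1}\}$ is \emph{good} for $y$ if $(y_{i_1},\ldots,y_{i_m})$ is reduced, and is \emph{bad} otherwise. Let
$$R_y=\sum_{C\text{ bad for }y}P_CT .$$
For $\sg\in S_N$ we write $R_\sg$ for the space obtained from $y=(\sg(1),\ldots,\sg(N))$.
\end{defn}

\begin{lem}\label{lem:red}
$c_N(A)\le\sum_{\sg\in S_N}\dim T/R_\sg$.
\end{lem}
\begin{proof}
Define a linear map $w_\sg$ from $T$ to the space of multilinear maps $A^N\to A$ by
$$w_\sg(g_1\ootimes g_N)=g_1(x_{\sg(1)})\cdots g_N(x_{\sg(N)}).$$
The space $\sum_\sg w_\sg(T)$ contains the ordinary monomials, so its dimension is at least $c_N(A)$. It therefore suffices to prove that
$$w_\sg(R_\sg)\subseteq\sum_{\sg'<\sg}w_{\sg'}(T).$$

Let $C=\{i_1<\cdots<i_{m+1}\}$ be bad for $\sg$ and let $v\in P_CT$. Then $v$ is fixed by $\Pi_{i_ki_{k+1}}$ for $k=1,\ldots,m$. So it is a sum of tensors $v_0\otimes v_1\ootimes v_{m+1}$ in which, for $1\le k\le m$, the tensor $v_k$ occupies the factors $i_k,\ldots,i_{k+1}-1$ and is $G$-invariant. The image of such a tensor under $w_\sg$ is a product $u_0u_1\cdots u_{m+1}$, where $u_0$ may be absent. For $1\le k\le m$ the factor $u_k$ takes its values in $B$, and its first variable is $x_{\sg(i_k)}$.

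Let $\tau\in S_m$ be in the same relative order as $\sg(i_1),\ldots,\sg(i_m)$, and put $z_{\tau(k)}=u_k$. Since $\tau$ is not reduced, $u_1\cdots u_m=z_{\tau(1)}\cdots z_{\tau(m)}$ is a linear combination of products $z_{\tau'(1)}\cdots z_{\tau'(m)}$ with $\tau'<\tau$. At the first place where $\tau'$ differs from $\tau$, the new factor begins with a variable of smaller index than the old one did. So each new term lies in $w_{\sg'}(T)$ for some $\sg'<\sg$.
\end{proof}

Because the $P_C$ are rational matrices, the numbers $\dim T/R_\sg$ may be computed over $\bbc$. There they equal $\dim K_\sg$, where
\begin{equation}\label{eq:K}
K_y=\bigcap_{C\text{ bad for }y}\ker P_C .
\end{equation}

\subsection{Gradings and Hopf Actions}
Lemmas~\ref{lem:trans}--\ref{lem:red} hold in two other situations, and we now give the changes needed.

Suppose first that $F$ is any field, $A$ is $G$-graded and $B=A_1$. Let $V$ be the span of the projections $p_g:A\to A_g$, taken as formal symbols, and use these in place of the group elements in the definition of $w_\sg$. Ordinary monomials are obtained from $\sum_gp_g=1$. Let $\Pi_{ij}$ be the diagonal idempotent which fixes $p_{g_1}\ootimes p_{g_N}$ if $g_i\cdots g_{j-1}=1$ and kills it otherwise. Lemma~\ref{lem:trans} is clear, and Lemma~\ref{lem:part} follows from it. A basis tensor divides $[N]$ into at most $n$ classes, according to the value of $g_1\cdots g_{j-1}$ at $j$. The operator $P_C$ fixes the tensor if $C$ is one of these classes and kills it otherwise, which gives Lemma~\ref{lem:colors}. The proof of Lemma~\ref{lem:red} is unchanged, with ``invariant'' meaning ``of total degree $1$.'' All the $P_C$ are diagonal matrices of zeros and ones, so the dimensions may again be computed over $\bbc$.

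Suppose next that $F=\bbc$, that $H$ is a Hopf $C^*$-algebra of dimension $n$, that $A$ is an $H$-module algebra, and that $B=A^H$. Take $V=H$ with the left regular $*$-representation and the inner product $\langle a,b\rangle=\frac1n\tr_V(b^*a)$. Let $U_{ij}(h)$ act on the factors $i,\ldots,j-1$ through the coproduct $\Delta$, with $U_{jj}$ the counit. Put $\Pi_{ij}=U_{ij}(\Lambda)$, where $\Lambda$ is the idempotent integral, a central projection. The product of any two of $\Lambda\otimes1$, $1\otimes\Lambda$ and $\Delta(\Lambda)$ is $\Lambda\otimes\Lambda$, and this gives Lemma~\ref{lem:trans}. If $h_1=1,h_2,\ldots,h_n$ is an orthonormal basis of $H$ and $S$ is the antipode, then
$$\frac1n\sum_rh_r^*\otimes h_r=\sum S(\Lambda_{(1)})\otimes\Lambda_{(2)},$$
since both sides are the unique symmetric separability idempotent of $H$. Applying $U_{1i}$ to the first factor and $U_{1j}$ to the second and multiplying gives \eqref{eq:gram}. The remaining arguments apply as written.

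\subsection{Involutions}
Anti-automorphisms reverse monomials, so the lexicographic order is not suited to them. We use instead a weight which depends only on which letters are adjacent. In this subsection $F$ is any field. A multilinear $*$-monomial of degree $m$ is a product, in some order, of one letter from each of the pairs $\{x_i,x_i^*\}$, $i=1,\ldots,m$.

\begin{lem}\label{lem:inv}
Let $B$ be an algebra with an $F$-linear involution which satisfies a nonzero multilinear $*$-identity of degree $d$. Then $c_m(B)\le(2d)^{2m+2}$ for all $m$.
\end{lem}
\begin{proof}
Let $m\ge1$. Give $x_i$ the left end $2i-1$ and the right end $2i$, and give $x_i^*$ the same ends interchanged. To a multilinear $*$-monomial $w$ of degree $m$ we attach a perfect matching $M(w)$ of $\{0,1,\ldots,2m+1\}$. The point $0$ is paired with the left end of the first letter, the right end of each letter with the left end of the next, and the right end of the last letter with $2m+1$. One recovers $w$ by following the matching from $0$. Define
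$$\omega(w)=\sum_{\{p,q\}\in M(w)}(p-q)^2 .$$

Suppose that $M(w)$ contains $d+1$ pairs $\{p_k,q_k\}$ which are nested, that is, $p_0<\cdots<p_d<q_d<\cdots<q_0$. They mark $d+1$ places at which to cut $w$, giving $w=u\,w_1\cdots w_d\,v$ with each $w_k$ nonempty. After renaming variables, the identity expresses $z_1\cdots z_d$ as a combination of other $*$-monomials. Substituting $z_k=w_k$ expresses $w$ on $B$ as a combination of $*$-monomials $w'\ne w$. Moving or starring a block does not change the pairs inside it. So $M(w')$ differs from $M(w)$ only in the way that the $2d+2$ points $p_k,q_k$ are matched.

Among the matchings of these points, the nested one is the unique maximum of $\sum(p-q)^2$. Indeed, any other matching has two pairs which are not nested, say on the points $a_1<a_2<a_3<a_4$. Replacing them by $\{a_1,a_4\}$ and $\{a_2,a_3\}$ increases the sum by $2(a_2-a_1)(a_4-a_3)$ or by $2(a_3-a_1)(a_4-a_2)$. Hence $\omega(w')<\omega(w)$. By induction on $\omega$, all multilinear $*$-monomials are spanned on $B$ by those whose matchings do not have $d+1$ nested pairs.

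It remains to count such matchings. Define the depth of a pair to be the length of the longest nested chain in which it is innermost, a number between $1$ and $d$. Two pairs of equal depth are not nested. So, among the pairs of a given depth, the $k$th of the smaller points is matched to the $k$th of the larger points. The matching is therefore determined once we know, for each of the $2m+2$ points, the depth of its pair and whether it is the smaller point of that pair.
\end{proof}

\begin{cor}\label{cor:amitsur}
Over any field, an algebra with an $F$-linear involution which satisfies a nonzero multilinear $*$-identity of degree $d$ satisfies an ordinary identity of degree $16d^2$.
\end{cor}
\begin{proof}
For $N=16d^2$ we have $N!\ge(N/e)^N=(4d^2)^N(4/e)^{16d^2}>(4d^2)^{N+1}$.
\end{proof}

\section{Identities of $A$}
\subsection{Theorems of Latyshev, Golden and Thompson}
We need two known results. The first is from \cite{L}, see also \cite{GZ}, and holds over any field. The second is from \cite{Go} and \cite{Th}.

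\begin{thm*}[Latyshev]
If $B$ satisfies an identity of degree $d$, then $c_m(B)\le(d-1)^{2m}$ for all $m\ge1$.
\end{thm*}

\begin{thm*}[Golden, Thompson]
If $X$ and $Y$ are Hermitian matrices of the same size, then $\tr e^{X+Y}\le\tr(e^Xe^Y)$.
\end{thm*}

\subsection{A Combinatorial Lemma}
Imagine a partition of $[N]$ into at most $n$ classes, and independent random numbers $y_1,\ldots,y_N$. Suppose that each class $C$ is good with probability at most $\gamma t^{-|C|}$, where $\gamma\ge1$. Then all the classes are good with probability at most $\gamma^nt^{-N}$. We show that this estimate survives when the partition is replaced by the projections $P_C$. We write $y_C$ for $(y_i)_{i\in C}$.

\begin{lem}\label{lem:main}
Let $T$ be a finite dimensional Hilbert space. For nonempty $C\subseteq[N]$ let $P_C$ be orthogonal projections on $T$ such that $\sum_CP_C\le n$ and such that, for each $j$, the $P_C$ with $j\in C$ are pairwise orthogonal and sum to $1$. Let $\gamma\ge1$ and $t>0$, and for each $C$ let $\Omega_C\subseteq[0,1]^C$ be a measurable set of measure at most $\gamma t^{-|C|}$. For $y\in[0,1]^N$ let $K_y$ be the intersection of the kernels of the $P_C$ with $y_C\notin\Omega_C$. Then
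$$\int_{[0,1]^N}\dim K_y\,dy\le\gamma^nt^{-N}\dim T .$$
\end{lem}
\begin{proof}
Fix $\gamma'>\gamma$. For $\ep>0$ let $\phi_C$ be the function on $[0,1]^C$ which equals $1/q_C$ on $\Omega_C$ and $\ep/q_C$ elsewhere, the constant $q_C>0$ being chosen so that $\phi_C$ has integral $1$. We take $\ep$ so small that $q_C\le\gamma't^{-|C|}$ for every $C$. Put
$$L(y)=\sum_C\log\phi_C(y_C)\,P_C .$$
We will estimate $\tr e^{L(y)}$ from above and from below.

Write the probability density $\phi_C$ as the product of its conditional densities, $\phi_C=\prod_{j\in C}\phi_{C,j}$. Here $\phi_{C,j}$ is positive, depends only on the $y_i$ with $i\in C$ and $i\le j$, and satisfies $\int_0^1\phi_{C,j}\,dy_j=1$. Then $L=L_1+\cdots+L_N$, where
$$L_j=\sum_{C\ni j}\log\phi_{C,j}\,P_C$$
depends only on $y_1,\ldots,y_j$. The projections in this sum are pairwise orthogonal and add up to $1$. Therefore
$$e^{L_j}=\sum_{C\ni j}\phi_{C,j}P_C\qquad\text{and}\qquad\int_0^1e^{L_j}\,dy_j=1 .$$
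Since $L_1+\cdots+L_{j-1}$ does not depend on $y_j$, the Golden--Thompson inequality gives
$$\int_0^1\tr e^{L_1+\cdots+L_j}\,dy_j\le\int_0^1\tr\big(e^{L_1+\cdots+L_{j-1}}e^{L_j}\big)\,dy_j=\tr e^{L_1+\cdots+L_{j-1}} .$$
Applying this for $j=N,N-1,\ldots,1$ we get
\begin{equation}\label{eq:upper}
\int_{[0,1]^N}\tr e^{L(y)}\,dy\le\dim T .
\end{equation}

Now let $v$ be a unit vector in $K_y$ and put $\mu_C=\langle P_Cv,v\rangle\ge0$. If $\mu_C\ne0$ then $y_C\in\Omega_C$. By hypothesis $\sum_C\mu_C\le n$, and $\sum_C|C|\mu_C=\sum_j\sum_{C\ni j}\mu_C=N$. As $\log\gamma'>0$, it follows that
$$\langle L(y)v,v\rangle=-\sum_C\mu_C\log q_C\ge\sum_C\mu_C\big(|C|\log t-\log\gamma'\big)\ge N\log t-n\log\gamma' .$$
By the spectral theorem and convexity, $\langle e^{L(y)}v,v\rangle\ge e^{\langle L(y)v,v\rangle}$. The operator $e^{L(y)}$ is positive, so summing over an orthonormal basis of $K_y$ gives
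$$\tr e^{L(y)}\ge t^N(\gamma')^{-n}\dim K_y .$$
Compare this with \eqref{eq:upper} and let $\gamma'$ tend to $\gamma$.
\end{proof}

\subsection{The Main Theorem}
Lemma~\ref{lem:main} turns the results of section~2 into an estimate for the codimensions of $A$ which is valid in every degree.

\begin{thm}\label{thm:codim}
Assume one of the following:
\begin{enumerate}
\item[(a)] $F$ has characteristic zero, a group $G$ of order $n$ acts on $A$ by automorphisms, and $B=A^G$;
\item[(b)] $F$ is any field, $A$ is graded by a group of order $n$, and $B=A_1$;
\item[(c)] $F=\bbc$, $A$ is a module algebra over a Hopf $C^*$-algebra $H$ of dimension $n$, and $B=A^H$.
\end{enumerate}
Then for all $N\ge1$ and all $t\ge1$ with $\Phi(B,t)$ finite,
$$\frac{c_N(A)}{N!}\le\Big(\frac nt\Big)^N\big(t\,\Phi(B,t)\big)^n .$$
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:part} and~\ref{lem:colors}, the $P_C$ satisfy the hypotheses of Lemma~\ref{lem:main} on a Hilbert space of dimension $n^N$. Let $\Omega_C$ consist of those $y_C$, with distinct entries, for which $C$ is good. If $|C|=m+1$, its measure is
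$$\frac{c_m(B)}{m!}\le\Phi(B,t)\,t^{-m}=t\,\Phi(B,t)\,t^{-|C|}.$$
So we may take $\gamma=t\,\Phi(B,t)\ge1$. For $y$ with distinct entries the space $K_y$ is that of \eqref{eq:K}. It depends only on the relative order of the entries, and each order occurs on a set of measure $1/N!$. By Lemmas~\ref{lem:red} and~\ref{lem:main},
\[\frac{c_N(A)}{N!}\le\frac1{N!}\sum_{\sg\in S_N}\dim K_\sg=\int_{[0,1]^N}\dim K_y\,dy\le\gamma^nt^{-N}n^N .\qedhere\]
\end{proof}

\begin{cor}\label{cor:deg}
In the situation of Theorem~\ref{thm:codim}, suppose that $c_m(B)\le\beta\alpha^m$ for all $m\ge0$. Then $A$ satisfies an identity of every degree
$$N>e\,n^2\alpha+n\log(en\beta).$$
\end{cor}
\begin{proof}
We have $\Phi(B,t)\le\beta e^{\alpha t}$. Taking $t=en$ gives $c_N(A)/N!\le e^{-N}(en\beta)^ne^{en^2\alpha}<1$.
\end{proof}

\begin{thm}\label{thm:upper}
In each of the cases (a), (b) and (c), if $B$ satisfies an identity of degree $d$, then $A$ satisfies an identity of degree at most $e\,n^2d^2$.
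\end{thm}
\begin{proof}
By Latyshev's theorem we may take $\alpha=(d-1)^2$ and $\beta=1$ in Corollary~\ref{cor:deg}. Since $\log(en)\le n$, there is an identity of degree at most $e\,n^2(d-1)^2+n^2+1$, and this is at most $e\,n^2d^2$.
\end{proof}

Adding anti-automorphisms and the examples of section~1, we reach the main theorem.

\begin{thm}
Let $F$ have characteristic zero and let $n,d\ge2$. Then
$$\tfrac1{41}\,n^2d^2\le\Big\lfloor\frac{n^2}4\Big\rfloor\Big\lfloor\frac d2\Big\rfloor^2<D(n,d)\le4\,n^2d^2 .$$
For each group $G$ of order $n$, the same inequalities hold for the least $N$ such that every $G$-graded algebra whose identity component satisfies an identity of degree $d$ satisfies one of degree $N$.
\end{thm}
\begin{proof}
The first inequality holds because $\lfloor n^2/4\rfloor\ge2n^2/9$ and $\lfloor d/2\rfloor\ge d/3$. The second is Theorem~\ref{thm:lower}, applied in the case of actions to a cyclic group. For gradings, and for actions by automorphisms alone, the upper bound follows from Theorem~\ref{thm:upper}.

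Suppose finally that $G_0$ has index two in $G$, and let $B=A^{G_0}$. Any element of $G$ outside $G_0$ induces an involution $*$ on $B$ whose symmetric elements form $A^G$. If $f$ is a multilinear identity of $A^G$ of degree $d$, then $f(x_1+x_1^*,\ldots,x_d+x_d^*)$ is a nonzero multilinear $*$-identity of $B$. By Lemma~\ref{lem:inv} we may apply Corollary~\ref{cor:deg} to the group $G_0$, of order $n/2$, with $\alpha=\beta=4d^2$. Using $\log(ex)\le x$, we find that $A$ satisfies an identity of degree at most
\[e\,n^2d^2+\frac n2\log(2end^2)+1\le(e+1)\,n^2d^2+1\le4\,n^2d^2 .\qedhere\]
\end{proof}

\end{document}
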